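\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\G}{\mathcal G(\Sigma)}
\newcommand{\Gf}{\mathcal G^{\dagger}(\Sigma)}
\newcommand{\EL}{\mathcal{EL}(\Sigma)}
\newcommand{\GEL}{\mathcal{GEL}(\Sigma)}
\newcommand{\Fb}{\overline F}
\newcommand{\CCto}{\xrightarrow{CC}}
\newcommand{\Cto}{\xrightarrow{C}}
\newcommand{\Int}{\operatorname{int}}
\setlist[enumerate]{label=(\arabic*)}

\title{Ending laminations and the Gromov boundary\\ of the grand arc graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

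\begin{abstract}
Abbott, Bar-Natan and Vadnere embedded a space of minimal geodesic laminations as a dense subset of the Gromov boundary of the grand arc graph. We show that their embedding is never surjective, and we extend it to a larger space of laminations. The extension is a homeomorphism onto the whole boundary if and only if the surface has countably many planar non-maximal ends. On the remaining surfaces, no extension to any space of geodesic laminations is a homeomorphism onto the boundary.
\end{abstract}

\section{Introduction}

The curve graph of a finite-type surface is hyperbolic \cite{MM}, and Klarreich identified its Gromov boundary with the space of minimal filling geodesic laminations \cite{Kla}. Other graphs on finite-type surfaces follow the same pattern. For the arc graph \cite{PO} and the non-separating curve graph \cite{Ras}, the boundary consists of the minimal laminations that fill a \textit{witness}, that is, a subsurface met by every vertex.

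Much less is known on infinite-type surfaces. Bavard and Walker described the boundaries of the ray graph and the loop graph using rays from an isolated puncture \cite{BW1,BW2}. Descriptions by laminations are asked for in \cite{CR,Ras}, and the laminations of certain loxodromic elements are studied in \cite{AP}. The obstacle is that laminations on these surfaces have no structure theorem, and need not even have minimal sublaminations \cite{BR}.

This paper concerns the \textit{grand arc graph} $\G$ of Bar-Natan and Verberne \cite{BNV}. The maximal ends of $\Sigma$ are partitioned by the \textit{grand splitting} $\mc S(\Sigma)$, and a \textit{grand arc} joins ends in different parts. When $3\leq|\mc S(\Sigma)|<\infty$, the graph $\G$ is hyperbolic. For these surfaces, Abbott, Bar-Natan and Vadnere \cite[Theorem~1.1]{ABV} constructed an equivariant embedding with dense image
\[
F\colon\GEL\to\partial\G .
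\]
Here $\GEL$ is the space of minimal witness-filling laminations, with the coarse Chabauty topology. They left open whether $F$ is surjective, and suggested that a complete description might require a condition weaker than minimality.

We find such a condition. Call a non-empty geodesic lamination $L$ an \textit{ending lamination} if, for every small disk $O$ centred on $L$, there are finitely many leaf segments with endpoints in $O$ whose union with $O$ meets every grand arc; see Definition~\ref{def:ending}. Let $\EL$ be the space of ending laminations, with the coarse Chabauty topology.

\begin{thm}\label{thm:main}
Let $\Sigma$ be an infinite-type surface with $3\leq|\mc S(\Sigma)|<\infty$. Then $F$ extends to a $\mathrm{MCG}(\Sigma)$-equivariant map $\Fb\colon\EL\to\partial\G$, which is a homeomorphism onto a dense $G_\delta$ subset. A sequence of grand arcs converges to $\Fb(L)$ if and only if it coarse Chabauty converges to $L$. Moreover, the following are equivalent:
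\begin{enumerate}
\item the set of planar non-maximal ends of $\Sigma$ is countable;
\item $\Fb$ is a homeomorphism onto $\partial\G$;
\item $F$ extends to a homeomorphism from some set of geodesic laminations, with the coarse Chabauty topology, onto $\partial\G$.
\end{enumerate}
\end{thm}

Thus the analogue of Klarreich's theorem holds in full whenever $\Sigma$ has countably many ends, and whenever every end is accumulated by genus. Condition (1) fails, for example, if the ends form a Cantor set in which exactly three points are accumulated by genus. By (3), no other choice of laminations would repair the statement on such a surface. Nevertheless, every boundary point of every surface determines a lamination.

\begin{thm}[Theorems \ref{thm:support} and \ref{thm:embedding}]\label{thm:supportIntro}
Let $\Sigma$ be as in Theorem~\ref{thm:main}. The inverse of $\Fb$ extends to a continuous map $p\mapsto L_p$ from $\partial\G$ to the space of non-empty laminations with the coarse Chabauty topology. Every sequence of grand arcs that converges to $p$ coarse Chabauty converges to $L_p$.
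\end{thm}

Minimality has to be given up on every surface. The next result also answers \cite[Question~1]{ABV} affirmatively.

\begin{thm}\label{thm:nonminimal}
Let $\Sigma$ be as in Theorem~\ref{thm:main}. There are $L\in\EL$ and a sequence of grand arcs converging to $\Fb(L)$ whose Chabauty limit has no minimal sublamination. In particular, $L$ is not minimal and $F$ is not surjective.
\end{thm}

\subsection{Strategy and comparison with earlier work}

We define $\Fb$ using the unicorn arcs of Hensel, Przytycki and Webb \cite{HPW}, the bicorn arcs of \cite{ABV}, and the limiting argument of Kobayashi and Luo (see \cite{MM}). This part is close in spirit to \cite{PO,ABV}.

Surjectivity requires a different approach. We work in a \textit{fine} version of $\G$, whose vertices are arcs rather than isotopy classes. It is modelled on the fine curve graph of Bowden, Hensel and Webb \cite{BHW1}. As in their study of its boundary \cite{BHW2}, a basic tool is the quasi-convexity of the set of vertices that miss a given closed set. We define $L_p$ as the set of points of $\Sigma$ near which arcs converging to $p$ are forced to pass. To show that $L_p$ is an ending lamination, we need subarcs of these arcs that still record most of the progress towards $p$, but stay in a compact set. We show that a single planar non-maximal end can always be avoided, and that all maximal or non-planar ends can be avoided at once. A transfinite induction then handles countably many planar non-maximal ends.

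When there are uncountably many, a sequence converging to the boundary can hide all of its crossings with a fixed line near these ends. The limiting lamination does not see the crossings, and this is why (3) fails. In this case we do not classify the meagre set of points outside the image of $\Fb$.

\begin{question}
If $\Sigma$ has uncountably many planar non-maximal ends, is $p\mapsto L_p$ injective?
\end{question}

\paragraph*{Organization of the paper.} Section~\ref{sec:background} fixes conventions, and Section~\ref{sec:fine} studies the fine grand arc graph. We define $\Fb$ in Section~\ref{sec:ending} and $L_p$ in Section~\ref{sec:support}. Section~\ref{sec:boundary} proves all of Theorem~\ref{thm:main} except the implication (3)$\Rightarrow$(1), which is in Section~\ref{sec:uncountable}. Theorem~\ref{thm:nonminimal} is proved in Section~\ref{sec:nonminimal}.

\section{Background}\label{sec:background}

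\subsection{Hyperbolic graphs and their boundaries}

Let $X$ be a $\delta$-hyperbolic graph with base point $a$; see \cite[III.H]{BH}. We write $[x,y]$ for a geodesic. The Gromov product $(x,y)_a$ extends to $X\cup\partial X$, the boundary is metrisable, and $x_n\to p\in\partial X$ if and only if $(x_n,p)_a\to\infty$. Up to errors depending only on $\delta$, we have $(x,y)_a=d(a,[x,y])$ and $(x,z)_a\geq\min\{(x,y)_a,(y,z)_a\}$. We record two consequences.
\begin{enumerate}[label=(H\arabic*)]
\item If $u\in[a,s]$ and $(b,z)_a\leq d(a,u)\leq(s,z)_a$, then $u$ is uniformly close to $[b,z]$.
\item If $x$ lies on a bi-infinite quasi-geodesic, then one of its endpoints $q$ satisfies $(x,q)_a\geq d(a,x)-C$, where $C$ depends only on $\delta$ and the quasi-geodesic constants.
\end{enumerate}

\begin{lem}[Guessing Geodesics Lemma, {\cite{MS}, \cite[Proposition~3.1]{Bow}}]\label{lem:guess}
Let $X$ be a connected graph and $h\geq0$. For all vertices $x,y$, let $\mc P(x,y)$ be a connected subgraph containing $x$ and $y$. Suppose that $\mc P(x,y)$ has diameter at most $h$ when $d(x,y)\leq1$, and that $\mc P(x,y)$ lies in the $h$-neighbourhood of $\mc P(x,w)\cup\mc P(w,y)$ for all $x,y,w$. Then $X$ is hyperbolic, and $\mc P(x,y)$ is at bounded Hausdorff distance from every geodesic $[x,y]$. The constants depend only on $h$.
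\end{lem}

\subsection{Ends, grand arcs and witnesses}

Let $\Sigma$ be a connected orientable surface without boundary. Write $E(\Sigma)$ for its space of ends and $\overline\Sigma=\Sigma\cup E(\Sigma)$ for its end compactification. The elements of the grand splitting are disjoint non-empty closed subsets of $E(\Sigma)$, which $\mathrm{MCG}(\Sigma)$ permutes \cite{BNV}. We call them \textit{colours}, so that the coloured ends are the maximal ends. Let $P$ be the set of planar uncoloured ends. It is open in $E(\Sigma)$.

Apart from the comparison with $F$, Sections~\ref{sec:fine}--\ref{sec:boundary} use only that there are finitely many colours, and at least three. They apply to any surface with such a family of closed sets of ends.

A \textit{ray} is a properly embedded half-line. A \textit{grand arc} is a properly embedded line whose two ends have different colours. The vertices of $\G$ are the isotopy classes of grand arcs, and edges join classes with disjoint representatives. Unless we say so, we do \emph{not} identify isotopic arcs or subsurfaces.

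A grand arc $x$ has \textit{parallel copies} on either side, which are disjoint from $x$ and lie in any given neighbourhood of it. They can be chosen to meet any other given grand arc in a discrete set. Since $x$ joins distinct ends, $\Sigma\setminus x$ is connected. Hence:
\begin{equation}\label{eq:ray}
\text{each point of $\Sigma\setminus x$ is joined to each coloured end by a ray that misses $x$.}
\end{equation}
If two rays meet and have ends of different colours, then a subray of one and a subray of the other form a grand arc.

A \textit{hole} is a closed connected subsurface that is bounded by one circle and has ends of at most one colour. It may be a disk. Every closed set of ends is covered by finitely many disjoint, arbitrarily small holes.

A \textit{witness} is a compact connected subsurface that meets every grand arc. Equivalently, no complementary component has ends of two colours. Any two witnesses intersect, because each complementary component of a witness is missed by a grand arc joining two colours that do not occur in it.

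\subsection{Geodesic laminations}

Fix a complete hyperbolic metric for which $\Sigma$ equals its convex core. Each grand arc or essential curve $x$ has a geodesic representative $x^*$, whose lifts to $\mathbb H^2$ have the same endpoints as those of $x$. Disjoint arcs and curves have disjoint or equal representatives, and an exhaustion by essential finite-type subsurfaces straightens to an exhaustion.

For a geodesic lamination $L$, let $\tilde L$ be the set of lifts of its leaves. It is a closed subset of the space $\Gamma(\mathbb H^2)$ of unoriented geodesics. Laminations are nowhere dense \cite[Proposition~3.4]{Sar}, so a geodesic segment contained in $L$ lies in a leaf. Two laminations \textit{cross} if they have a transverse intersection.

The set of laminations is compact and metrisable in the Chabauty topology \cite{CEG}, and we write $L_n\Cto L$ for this convergence. The \textit{coarse Chabauty topology} is generated by the sets $\{L:\tilde L\cap\Omega\neq\emptyset\}$, for $\Omega\subset\Gamma(\mathbb H^2)$ open. It is second countable, and we write $L_n\CCto L$ for convergence in it. This holds if and only if every Chabauty limit of a subsequence contains $L$. Crossing is an open condition on pairs of laminations in both topologies. Mapping classes act by homeomorphisms, through their action on $\partial\mathbb H^2$.

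A \textit{finite-type witness} is a connected finite-type subsurface with compact geodesic boundary whose interior contains a witness. We use the following standard facts; see \cite{CB,CEG}. Here $W$ is a finite-type witness other than a pair of pants.
\begin{enumerate}[label=(T\arabic*)]
\item A lamination has only finitely many minimal sublaminations inside a given compact set.
\item If $\lambda$ is minimal and fills $W$, then a lamination that meets $\Int W$ either crosses or contains $\lambda$.
\item The support of a compactly supported measured lamination in $\Int W$ is a coarse Chabauty limit of simple closed curves in $W$, and also of minimal laminations filling $W$.
\item If $\lambda$ crosses every component of a multicurve $\mu$, then its images under the powers of the multitwist about $\mu$ coarse Chabauty converge to $\mu$. If $\varphi$ is pseudo-Anosov on $W$ with laminations $\lambda^\pm$, then $\varphi^{\pm n}(x)^*\CCto\lambda^\pm$ for every grand arc $x$.
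\end{enumerate}

\section{Unicorn arcs in the fine grand arc graph}\label{sec:fine}

\begin{defn}
The \textit{fine grand arc graph} $\Gf$ has a vertex for each grand arc and an edge for each disjoint pair. For a closed set $Y\subset\Sigma$, let $D(Y)$ be the set of grand arcs disjoint from $Y$.
\end{defn}

We identify $\G$ with the subgraph spanned by the geodesic grand arcs. The map $x\mapsto x^*$ is a $1$-Lipschitz retraction onto this subgraph, so the inclusion is isometric. We write $d$ for both metrics and fix a base point $a\in\G$.

\subsection{Hyperbolicity}

Let $\mc A(x,y)$ be the set of grand arcs that are the union of two rays $z',z''$ with a common initial point, where $z'$ misses $x$ and $z''$ misses $y$. This set is non-empty by \eqref{eq:ray}. A ray \textit{lies to one side} of $x$ if it misses $x\times(0,1]$ for some product neighbourhood $x\times[-1,1]$ of $x$.

\begin{lem}\label{lem:close}
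\begin{enumerate}
\item If $x$ and $y$ are disjoint or equal and $z\in\mc A(x,y)$, then $d(z,y)\leq2$.
\item If $z$ is the union of two rays that each lie to one side of $w$, then $d(z,w)\leq3$. This applies in particular if $|z\cap w|\leq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear if $z$ misses $x$. Otherwise $x\neq y$ and $x$ meets $z''$. Follow $x$ from an end whose colour differs from that of $z''$. Just before reaching $z''$, turn and run alongside $z''$ to its end. This grand arc misses $z$ and $y$. In (2), we have $z\in\mc A(w',w'')$ for two disjoint or equal parallel copies $w',w''$ of $w$, so (1) applies.
\end{proof}

\begin{lem}\label{lem:slide}
Let $x$ and $u_0=\xi_0\cup r_0$ be grand arcs, where $\xi_0$ is a ray of $x$ and $r_0$ is a ray meeting $x$ in a discrete set. Then there are grand arcs $u_i=\xi_i\cup r_i$ for $0\leq i\leq k$, with $\xi_i\subset x$ and $r_{i+1}\subsetneq r_i$, such that $d(u_i,u_{i+1})\leq3$ and $d(u_k,x)\leq3$.
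\end{lem}

\begin{proof}
Let $q_i$ be the common point of $\xi_i$ and $r_i$. If $r_i$ meets $x$ only at $q_i$, then $d(u_i,x)\leq3$ by Lemma~\ref{lem:close}(2), and we stop. Otherwise, continue along $x$ past $q_i$ to the next point $q_{i+1}$ of $r_i$. This defines $u_{i+1}$. Cutting $u_{i+1}$ at a point of $x$ between $q_i$ and $q_{i+1}$ gives two rays that each lie to one side of $u_i$. Thus $d(u_i,u_{i+1})\leq3$.

Suppose the process does not stop. By \eqref{eq:ray}, there is a grand arc $w$ that misses $x$ and has no end of the colour of $r_0$. For large $i$ it misses $r_i$, so $d(u_i,x)\leq2$.
\end{proof}

If $x$ and $y$ meet in a discrete set, a \textit{unicorn arc} between them is $x$, $y$, or a grand arc formed by a ray of $x$ and a ray of $y$.

\begin{prop}\label{prop:hyp}
The graph $\Gf$ is connected and hyperbolic, and there is a constant $Q$ with the following properties.
\begin{enumerate}
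\item If $x\cap y$ is discrete, then $d(x,y)\leq3|x\cap y|+3$, and every point of $[x,y]$ is within $Q$ of a unicorn arc between $x$ and $y$.
\item For every closed set $Y$, the set $D(Y)$ is $Q$-quasi-convex.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:guess} to the subgraph $\mc P(x,y)$ spanned by the $4$-neighbourhood of $\mc A(x,y)$. The diameter condition follows from Lemma~\ref{lem:close}(1). Now let $z=z'\cup z''\in\mc A(x,y)$.

For connectedness, take a parallel copy $x^+$ of $x$ that misses $z'$ and meets $z''$ in a discrete set. If $x^+$ misses $z''$, then $d(z,x)\leq2$. Otherwise, follow $x^+$ from an end whose colour differs from that of $z''$ until it first meets $z''$, and then follow $z''$. The resulting arc $u_0$ is within $3$ of $z$. Lemma~\ref{lem:slide} joins $u_0$ to $x^+$ by steps of length at most $3$ through $\mc A(x,y)$. So $z$ is joined to $x$ inside $\mc P(x,y)$, and by symmetry to $y$.

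For the triangle condition, let $w\neq z$ be a grand arc. By \eqref{eq:ray}, some ray $\xi$ misses $w$, starts on $z$, and ends in a colour that $z$ does not use. Passing to a subray, we may assume that $\xi$ meets $z$ only at its initial point. If this point is on $z'$, then $\xi$ and a subray of $z'$ form an element of $\mc A(x,w)$ within $3$ of $z$. If it is on $z''$, we obtain such an element of $\mc A(w,y)$. Thus Lemma~\ref{lem:guess} applies.

For (1), we may assume that $x$ meets $y$. Choose a unicorn arc other than $x$ and $y$, and apply Lemma~\ref{lem:slide} towards $x$ and towards $y$. This gives a sequence of unicorn arcs from $x$ to $y$, with distinct corners and steps of length at most $3$. The bound on $d(x,y)$ follows. Each intermediate term lies in $\mc A(x^+,y^+)$ for parallel copies $x^+,y^+$, so it is uniformly close to $[x,y]$. A sequence from $x$ to $y$ that has bounded steps and stays close to $[x,y]$ passes close to every point of $[x,y]$.

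For (2), let $x,y\in D(Y)$. Replace $y$ by a parallel copy in $D(Y)$ that meets $x$ in a discrete set. All unicorn arcs then lie in $D(Y)$, so (2) follows from (1) after enlarging $Q$.
\end{proof}

In particular, $\partial\G$ is a subspace of $\partial\Gf$.

\subsection{Thin sets and holes}

A \textit{thin set} is a compact subset of a grand arc.

\begin{lem}\label{lem:push}
Let $Y$ be thin, let $Z$ be a closed set disjoint from $Y$, and let $b$ be a grand arc. There is a homeomorphism $h$ with compact support in $\Sigma\setminus Z$ such that $h(b)\in D(Y)$. In particular, if $D(Z)\neq\emptyset$, then $D(Y\cup Z)\neq\emptyset$.
\end{lem}

\begin{proof}
Cover $Y$ by the interiors of finitely many disjoint closed disks that miss $Z$. Inside each one, let $h^{-1}$ shrink $Y$ into a small disk that misses $b$.
\end{proof}

The next lemma says that crossings near certain sets do not create shortcuts. It is the source of the distinction between $P$ and the other ends.

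\begin{lem}\label{lem:holes}
Let $B$ be a point of $\Sigma\cup P$ or a closed disk in $\Sigma$, and let $y,y'$ be grand arcs disjoint from $B$. Then $(E(\Sigma)\setminus P)\cup B$ has an open neighbourhood $U\subset\overline\Sigma$ with the following property. If $y=x_0,x_1,\dots,x_N=y'$ are grand arcs with $x_i\cap x_{i+1}\subset U$ for all $i$, then $d(y,y')\leq7N+2$.
\end{lem}

\begin{proof}
Choose grand arcs $w_1,w_2$, disjoint from each other and from $y$, such that $w_i$ joins a third colour to the $i$-th end of $y$. Choose $w_1',w_2'$ for $y'$ in the same way. Surround the ends of $y$ and $y'$ by disjoint holes that miss $B$. Make each so small that it meets one of these six arcs only if that arc converges to the surrounded end. Cover the rest of $(E(\Sigma)\setminus P)\cup B$ by finitely many further holes, disjoint from one another, from the earlier holes, and from $y\cup y'$. One of them is a planar uncoloured neighbourhood of $B$, and each of the others contains an end outside $P$. Thus all uncoloured holes but one have positive genus. Let $U$ be the union of the interiors of the holes, together with their ends.

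A \textit{chain} consists of distinct holes $H_0,\dots,H_k$ and disjoint arcs $\alpha_1,\dots,\alpha_k$, such that $H_0$ and $H_k$ have different colours, the other $H_j$ are uncoloured, and $\alpha_j$ joins $H_{j-1}$ to $H_j$ with interior outside all holes. A \textit{completion} of the chain is a grand arc obtained from the $\alpha_j$ by adding a ray in each of $H_0,H_k$ and an arc in each other $H_j$.

\emph{Two completions of one chain are at distance at most $4$.} Let $Z$ be the union of the holes and arcs of the chain. Then $\Sigma\setminus Z$ is connected and has an end of a third colour. So there are disjoint grand arcs $v_0,v_k$ from that end into $H_0,H_k$, with $v_j\cap Z\subset H_j$. Every completion lies in $\mc A(v_0,v_k)$, and Lemma~\ref{lem:close}(1) applies.

\emph{Two chains with disjoint arcs have completions at distance at most $3$.} In a coloured hole we can choose disjoint rays. In a hole of positive genus, any two disjoint pairs of boundary points are joined by disjoint arcs. In the remaining hole we can choose arcs that meet at most once. Now apply Lemma~\ref{lem:close}(2).

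After a small perturbation, the $x_i$ are transverse to the boundaries of the holes. Each $x_i$ travels from a hole of one colour to a hole of another through uncoloured holes only. Deleting loops from this itinerary gives a chain whose arcs lie in $x_i\setminus U$. Consecutive chains have disjoint arcs. Every completion of the chain of $y$ lies in $\mc A(w_1,w_2)$, so it is within $3$ of $y$, and similarly for $y'$. Hence $d(y,y')\leq3+3N+4(N-1)+3$ for $N\geq1$.
\end{proof}

\section{Ending laminations}\label{sec:ending}

\subsection{Return groups}

A subgroup of $\pi_1(\Sigma)$ is \textit{full} if it has finitely many elements such that every grand arc has odd intersection number with at least one of them. A full group is not cyclic. Indeed, a tripod with legs of three colours contains three grand arcs, and their intersection numbers with any loop have even sum.

\begin{lem}\label{lem:parity}
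Let $Y$ be a connected union of a closed round disk and finitely many geodesic segments. The following are equivalent: the image of $\pi_1(Y)$ is full; $D(Y)=\emptyset$; every regular neighbourhood of $Y$ is a witness.
\end{lem}

\begin{proof}
Each condition clearly implies the next. Suppose a regular neighbourhood $W$ is a witness. The ends of a grand arc lie in different components of $\Sigma\setminus W$, so the arc has odd intersection number with some component of $\partial W$. These finitely many curves are homotopic into $Y$.
\end{proof}

\begin{defn}\label{def:ending}
For a lamination $L$ and an open set $\Omega\subset\Gamma(\mathbb H^2)$, the \textit{return group} is
\[
G(L,\Omega)=\big\langle\, g\in\pi_1(\Sigma)\ :\ \Omega\cap g\Omega\cap\tilde L\neq\emptyset\,\big\rangle .
\]
A non-empty lamination $L$ is an \textit{ending lamination} if $G(L,\Omega)$ is full whenever $\Omega$ meets $\tilde L$.
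\end{defn}

This condition is $\mathrm{MCG}(\Sigma)$-invariant, and it suffices to check it on a basis. Fullness involves only finitely many generators, so for each $\Omega$,
\begin{equation}\label{eq:open}
\text{$\{L: G(L,\Omega)\text{ is full}\}$ is open in the coarse Chabauty topology.}
\end{equation}

Let $O$ be a small round disk centred on $L$, and let $\Omega$ be the set of geodesics that meet the interior of a lift of $O$. Such sets give a basis for $\tilde L$. The group $G(L,\Omega)$ is generated by loops formed by a leaf segment and a path in $O$. By Lemma~\ref{lem:parity}, Definition~\ref{def:ending} therefore agrees with the description in the introduction.

\begin{example}\label{ex:finite}
Let $\lambda$ be a minimal lamination filling a finite-type witness $W$, and let $O$ be as above. The segments of $\lambda\setminus O$ fall into finitely many parallel families. The union of $O$ with one segment from each family cuts $W$ into disks and peripheral annuli. Hence $\lambda\in\EL$.
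\end{example}

Part (1) of the next lemma plays the role of \cite[Lemma~5.14]{ABV}.

\begin{lem}\label{lem:basic}
Let $L\in\EL$.
\begin{enumerate}
\item If a lamination $M$ meets every witness and does not cross $L$, then $L\subset M$.
\item $L$ has a dense leaf and no isolated leaves.
\item For each $c\in\mathbb H^2\cup\partial\mathbb H^2$, the leaves whose closure contains $c$ form a closed nowhere dense subset of $\tilde L$.
\end{enumerate}
\end{lem}

\begin{proof}
For a small disk $O$ centred on $L$, let $Y_O$ be a connected union of $O$ and finitely many leaf segments with $D(Y_O)=\emptyset$.

(1) If $L\not\subset M$, choose $O$ disjoint from $M$. A leaf of $L$ through $O$ is not a leaf of $M$ and does not cross $M$, so it misses $M$. Thus $M$ misses a regular neighbourhood of $Y_O$, which is a witness.

(2) If $O$ and $O'$ are disjoint, then $Y_O$ still meets $Y_{O'}$, because any two witnesses intersect. So some leaf meets both disks. Hence $\pi_1(\Sigma)$ acts topologically transitively on $\tilde L$, and the Baire category theorem gives a dense leaf. If $\Omega\cap\tilde L$ were a single leaf, then $G(L,\Omega)$ would stabilise it and be cyclic.

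(3) The set is clearly closed. Suppose it contains $\Omega\cap\tilde L\neq\emptyset$. By (2), $c$ lies in $\partial\mathbb H^2$. If $\Omega\cap g\Omega\cap\tilde L$ is non-empty, then it contains more than one leaf, and all of these end at $c$ and at $gc$. So $gc=c$. Thus $G(L,\Omega)$ fixes $c$ and is cyclic, a contradiction.
\end{proof}

Witnesses are compact, so every Chabauty limit of geodesic grand arcs meets every witness. Part (1) therefore applies to all such limits.

\subsection{The boundary point of an ending lamination}

\begin{lem}\label{lem:straighten}
Let $L\in\EL$, and let each $z_n$ be a grand arc made of at most three geodesic pieces. Suppose that no limit of lifts of these pieces, as $n\to\infty$, crosses a leaf of $\tilde L$ at an interior point. Then $z_n^*\CCto L$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(1), it suffices to show that no limit $m$ of lifts of the $z_n^*$ crosses $\tilde L$. Along a subsequence, the endpoints and corners of the corresponding lifts of $z_n$ converge, in order, to points $\xi,c,c',\eta$ of $\mathbb H^2\cup\partial\mathbb H^2$. A leaf that crosses $m$ strictly separates $\xi$ from $\eta$. By hypothesis, it does not strictly separate two consecutive points of this list. So its closure contains $c$ or $c'$. The leaves crossing $m$ form an open set, which is empty by Lemma~\ref{lem:basic}(3).
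\end{proof}

Following \cite{ABV}, a \textit{bicorn arc} between $a$ and a lamination $L$ is a grand arc $r\cup\sigma\cup r'$, where $r,r'$ are rays of $a$ and $\sigma$ is a leaf segment transverse to $a$.

\begin{prop}\label{prop:converge}
Let $L\in\EL$.
\begin{enumerate}
\item There are bicorn arcs $b_n$ between $a$ and $L$ with $b_n^*\CCto L$.
\item There is a point $\Fb(L)\in\partial\G$ such that every sequence in $\G$ that coarse Chabauty converges to $L$ converges to $\Fb(L)$.
\end{enumerate}
The map $\Fb\colon\EL\to\partial\G$ is equivariant and continuous.
\end{prop}

\begin{proof}
(1) By Lemma~\ref{lem:basic}, the arc $a$ crosses $L$, and it meets a dense leaf $l$ infinitely often. Exhaust $l$ by compact segments $l_n$. Let $b_n$ follow $a$ to its first point on $l_n$, then follow $l_n$ to the last point of $a$ on $l_n$, and then continue along $a$. Suppose a limit of lifts of the rays of $b_n$ crosses $\tilde L$. Then it crosses a lift of some fixed $l_k$, since $l$ is dense. This is impossible, because the interiors of the rays miss $l_k$ for $n\geq k$. So Lemma~\ref{lem:straighten} applies.

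(2) We first show that $x_n\CCto L$ implies $d(a,x_n)\to\infty$. Suppose $x_n'\in\G$ and $d(x_n,x_n')\leq1$. Then no Chabauty limit of $(x_n')$ crosses $L$, so $x_n'\CCto L$ by Lemma~\ref{lem:basic}(1). If $d(a,x_n)$ were bounded along a subsequence, repeating this step would give $L\subset a$. This contradicts Lemma~\ref{lem:basic}(2).

Now let $x_n\CCto L$ and $y_n\CCto L$. Let $z_n$ be any unicorn arc between $x_n$ and $y_n$, or $z_n=x_n$ if the two are equal. Lemma~\ref{lem:straighten} gives $z_n^*\CCto L$, so $d(a,z_n)\geq d(a,z_n^*)\to\infty$. By Proposition~\ref{prop:hyp}(1), $(x_n,y_n)_a\to\infty$. Applying this to pairs of subsequences shows that $(x_n)$ converges to a boundary point, which does not depend on the sequence.

Equivariance follows from (2). For continuity, let $L_k\CCto L$ in $\EL$. By (1), (2) and a diagonal argument, there are $x_k\in\G$ with $x_k\CCto L$ and $(x_k,\Fb(L_k))_a\geq k$. Then $x_k\to\Fb(L)$, and hence $\Fb(L_k)\to\Fb(L)$.
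\end{proof}

\section{The lamination of a boundary point}\label{sec:support}

Fix $p\in\partial\G$. The \textit{depth} of a closed set $Y\subset\Sigma$ is
\[
\rho(Y)=\inf\{(b,p)_a : b\in D(Y)\}.
\]
So $Y$ has large depth if every grand arc that misses $Y$ is close to $p$. A closed disk $O\subset\Sigma$ is \textit{free} if some sequence in $D(O)$ converges to $p$.

\begin{lem}\label{lem:depth}
\begin{enumerate}
\item There is a constant $C$ such that every compact subset $Y$ of a grand arc $x$ satisfies
\[
\min\{d(a,D(Y)),(x,p)_a\}-C\leq\rho(Y)\leq d(a,D(Y)).
\]
\item A closed disk that is disjoint from thin sets of arbitrarily large depth is free.
\end{enumerate}
\end{lem}

\begin{proof}
The upper bound in (1) is clear. For the lower bound, let $b\in D(Y)$ and let $x^+$ be a parallel copy of $x$. By Proposition~\ref{prop:hyp}(2), the geodesic $[b,x^+]$ stays within $Q$ of $D(Y)$. So $(b,x)_a\geq d(a,D(Y))$ up to a uniform error. For (2), if a thin set $Y$ misses the disk $O$, then $D(Y\cup O)\neq\emptyset$ by Lemma~\ref{lem:push}.
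\end{proof}

\subsection{Avoidable sets}

\begin{defn}
A closed set $A\subset\overline\Sigma$ is \textit{avoidable} if for every $R$ there are a number $R'$ and an open neighbourhood $U$ of $A$ such that, for every thin set $Y$,
\begin{equation}\label{eq:avoid}
\rho(Y)\geq R'\quad\Longrightarrow\quad\rho(Y\setminus U)\geq R .
\end{equation}
\end{defn}

Closed subsets of avoidable sets are avoidable. The following is the key step of the paper.

\begin{prop}\label{prop:avoid}
Let $B$ be a point of $\Sigma\cup P$ or a free disk. Then $(E(\Sigma)\setminus P)\cup B$ is avoidable. Moreover, \eqref{eq:avoid} also holds when $Y$ is an entire grand arc.
\end{prop}

\begin{proof}
Given $R\geq0$, set $R'=R+3\ell$, where $\ell$ is a large constant. There is a grand arc $s$ that misses $B$ and has $(s,p)_a\geq R'$. For a free disk this is the definition, and for a point we may pass to a parallel copy. Let $u,u'\in[a,s]$ be at distances $R+\ell$ and $R+2\ell$ from $a$. We may assume that $a$ misses $B$, since changing the base point changes all depths by a bounded amount. By quasi-convexity, there are grand arcs $y,y'$ that miss $B$ and lie within $Q$ of $u,u'$. Let $U$ be the neighbourhood that Lemma~\ref{lem:holes} assigns to $y,y'$.

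Suppose that $\rho(Y)\geq R'$, but some $b\in D(Y\setminus U)$ has $(b,p)_a<R$. The closed set $Z=b\setminus U$ is disjoint from $Y$, and $D(Z)$ contains a parallel copy $b^+$ of $b$. So there is $z\in D(Y\cup Z)$: use Lemma~\ref{lem:push} if $Y$ is thin, and a parallel copy of $Y$ if it is a grand arc. Then $(z,p)_a\geq R'$.

Up to uniform errors, $(b^+,z)_a\leq R$ and $(s,z)_a\geq R'$. If $\ell$ is large, (H1) shows that $u$ and $u'$ are uniformly close to $[b^+,z]$. Since $D(Z)$ is quasi-convex, $y$ and $y'$ are uniformly close to arcs $v,v'\in D(Z)$. Both $v$ and $v'$ meet $b$ only inside $U$. We obtain a sequence
\[
y,\ \dots,\ v,\ b,\ v',\ \dots,\ y'
\]
as in Lemma~\ref{lem:holes}, whose length $N$ is bounded independently of $\ell$. Thus $\ell-2Q\leq d(y,y')\leq7N+2$, which is false for large $\ell$.
\end{proof}

Removing $U$ from a grand arc leaves a compact set. So if $x_n\to p$, then $x_n$ has thin subsets whose depth tends to infinity. These can be chosen to miss any given avoidable set.

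\begin{lem}\label{lem:ideal}
Let $B\subset A$ be closed subsets of $\overline\Sigma$. If $B$ and all compact subsets of $A\setminus B$ are avoidable, then so is $A$. Consequently, finite unions of avoidable sets are avoidable, and $E(\Sigma)$ is avoidable if $P$ is countable.
\end{lem}

\begin{proof}
Given $R$, choose $R'$ and $U$ for $B$. Then choose $R''$ and $U'$ for the compact set $A\setminus U$ and the number $R'$. If $\rho(Y)\geq R''$, then $\rho(Y\setminus U')\geq R'$, and so $\rho(Y\setminus(U'\cup U))\geq R$. This proves the first statement, and the case of finite unions follows.

A non-empty countable compact set $A\subset P$ has a last non-empty Cantor--Bendixson derivative $B$. This set is finite, so it is avoidable by Proposition~\ref{prop:avoid}. Every compact subset of $A\setminus B$ has smaller rank than $A$. By transfinite induction, $A$ is avoidable. If $P$ is countable, we conclude by applying the first statement to $E(\Sigma)\setminus P\subset E(\Sigma)$.
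\end{proof}

\subsection{The lamination $L_p$}

\begin{defn}
Let $L_p$ be the complement in $\Sigma$ of the union of the interiors of all free disks.
\end{defn}

By Proposition~\ref{prop:avoid} and Lemma~\ref{lem:ideal}, every compact subset of $\Sigma\setminus L_p$ is avoidable. By Lemma~\ref{lem:depth}(2), every closed disk disjoint from $L_p$ is therefore free.

\begin{thm}\label{thm:support}
The set $L_p$ is a geodesic lamination that meets every witness. If $x_n\in\G$ and $x_n\to p$, then $x_n\CCto L_p$. The map $p\mapsto L_p$ is continuous for the coarse Chabauty topology.
\end{thm}

\begin{proof}
Let $x_n\to p$ and $x_n\Cto M$. A closed disk that misses $M$ misses $x_n$ for large $n$, so it is free. Thus $L_p\subset M$.

\emph{The set $L_p$ is a union of leaves of $M$.} Let $q\neq q'$ lie on the same leaf, with $q'\notin L_p$. Take a closed disk $\Delta$ whose interior contains a leaf segment from $q'$ to $q$, and a free disk $O'\subset\Int\Delta$ about $q'$. If $O\subset\Int\Delta$ is a small enough disk about $q$ and $n$ is large, then every component of $x_n\cap\Int\Delta$ that meets $O$ also meets $\Int O'$.

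Choose thin sets $Y_n\subset x_n\setminus O'$ whose depth tends to infinity. Each of the finitely many components just mentioned contains an interval that misses $Y_n$. Stretching these intervals gives a homeomorphism $h_n$, supported in $\Delta$ and preserving $x_n$, such that $h_n(Y_n)$ misses $O$. Every $h_n$ fixes a given vertex of $D(\Delta)$, so $d(a,D(h_nY_n))\to\infty$. By Lemma~\ref{lem:depth}, the disk $O$ is free. Hence $q\notin L_p$. So $L_p$ is a sublamination of every such limit $M$, which also proves the second statement.

\emph{The set $L_p$ meets every witness.} Suppose it misses a witness $W$. Then $W$ is avoidable, so it is disjoint from thin sets of arbitrarily large depth. By Lemma~\ref{lem:push}, homeomorphisms $h$ with compact support in $\Sigma\setminus W$ move $a$ arbitrarily far. Let $V_1,V_2,V_3$ be components of $\Sigma\setminus W$ with ends of three different colours, and fix grand arcs $w_{ij}\subset W\cup V_i\cup V_j$. We can write $h=h_1h_2h_3$, with factors supported in $V_1$, in $V_2$, and outside $W\cup V_1\cup V_2$. The factors fix $w_{23}$, $w_{13}$ and $w_{12}$ respectively. So $d(a,h(a))\leq2\sum d(a,w_{ij})$, a contradiction.

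\emph{Continuity.} Let $p_k\to p$ and $L_{p_k}\Cto M'$. A closed disk $O$ that misses $M'$ misses $L_{p_k}$ for large $k$. So $p_k$ lies in the closure of $D(O)$, and hence so does $p$. Thus $L_p\subset M'$.
\end{proof}

\section{Ending laminations and the Gromov boundary}\label{sec:boundary}

We begin with a criterion for $L_p$ to be an ending lamination.

\begin{lem}\label{lem:criterion}
Let $x_n\in\G$ converge to $p$. Suppose that for every $R$ there are thin sets $Y_j\subset x_{n_j}$, with $n_j\to\infty$, such that $\rho(Y_j)\geq R$, the components of the $Y_j$ have uniformly bounded length, and the $Y_j$ accumulate in $\Sigma$ only on $L_p$. Then $L_p\in\EL$.
\end{lem}

\begin{proof}
Let $\Omega$ be an open set meeting $\tilde L_p$. Choose a small closed round disk $O$ centred on $L_p$, with a lift $\tilde O$ such that all leaves of $\tilde L_p$ meeting $\tilde O$ lie in $\Omega$. Since $O$ is not free, there is $R$ with $(b,p)_a<R$ for all $b\in D(O)$. Take sets $Y_j$ for this $R$, so that $D(Y_j\cup O)=\emptyset$. After enlarging them slightly, we may assume that each $Y_j$ is a finite union of disjoint segments of length at most $T$.

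Let $Y_j'$ be the union of those segments that meet $O$. Lemma~\ref{lem:push}, applied to the other segments, shows that $D(Y_j'\cup O)=\emptyset$. By Lemma~\ref{lem:parity}, the image of $\pi_1(Y_j'\cup O)$ is full. It is generated by the elements $g\neq1$ for which a lift of a segment of $Y_j'$ meets both $\tilde O$ and $g\tilde O$. Only finitely many $g$ satisfy $d(\tilde O,g\tilde O)\leq T$, so along a subsequence this generating set is constant. For each generator $g$, the segments subconverge to a segment that joins $\tilde O$ to $g\tilde O$ and projects into $L_p$. Hence $g\in G(L_p,\Omega)$, and this group is full.
\end{proof}

\begin{lem}\label{lem:bicorn}
Let $x_n\in\G$ satisfy $x_n\to p$ and $x_n\CCto L$. Suppose that the bicorn arcs between $a$ and $L$ represent an unbounded subset of $\G$. Then for every $R$ there are segments $Y_n\subset x_n$ that converge to a compact leaf segment of $L$ and have $\rho(Y_n)\geq R$ for large $n$. Moreover, $L_p\subset L$.
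\end{lem}

\begin{proof}
Let $b=r\cup\sigma\cup r'$ be a bicorn arc. For large $n$ there are segments $Y_n\subset x_n$ converging to $\sigma$, and rays $r_n,r_n'$ of $a$, such that $b_n=r_n\cup Y_n\cup r_n'$ is a grand arc isotopic to $b$.

Let $w\in D(Y_n)$, and let $a^+$ be a parallel copy of $a$. There is a homeomorphism $h$, supported in a disk about $Y_n$ that misses $w$, with $h(r_n)=r_n\cup Y_n$. Then $b_n\in\mc A(h(a^+),a^+)$, so $b_n$ is uniformly close to $[h(a^+),a^+]$. This geodesic has length at most $2d(a^+,w)$, since $h$ fixes $w$. Therefore
\[
d(a,b^*)\leq d(a,b_n)\leq2\,d(a,D(Y_n))+C'
\]
for a uniform constant $C'$. Choosing $b^*$ far from $a$ and applying Lemma~\ref{lem:depth}(1) proves the first statement. By Lemma~\ref{lem:depth}(2), every closed disk that misses $L$ is free, so $L_p\subset L$.
\end{proof}

\begin{thm}\label{thm:embedding}
For every $L\in\EL$ we have $L_{\Fb(L)}=L$. The map $\Fb$ is a homeomorphism onto $\{p: L_p\in\EL\}$, which is a $G_\delta$ subset of $\partial\G$. A sequence in $\G$ converges to $\Fb(L)$ if and only if it coarse Chabauty converges to $L$.
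\end{thm}

\begin{proof}
Let $p=\Fb(L)$. Proposition~\ref{prop:converge} and Lemma~\ref{lem:bicorn} give $L_p\subset L$. Since $L_p$ meets every witness, Lemma~\ref{lem:basic}(1) gives $L_p=L$. So $\Fb$ is injective, and its inverse is continuous by Theorem~\ref{thm:support}. The statement about sequences follows from Proposition~\ref{prop:converge}(2) and Theorem~\ref{thm:support}. The same two results show that $p=\Fb(L_p)$ whenever $L_p\in\EL$.

Let $\{\Omega_i\}$ be a countable basis of $\Gamma(\mathbb H^2)$. The image of $\Fb$ is
\[
\bigcap_i\Big(\{p:\tilde L_p\cap\Omega_i=\emptyset\}\cup\{p: G(L_p,\Omega_i)\text{ is full}\}\Big).
\]
By \eqref{eq:open}, each term is the union of a closed set and an open set, so the image is $G_\delta$.
\end{proof}

\begin{prop}\label{prop:extends}
We have $\GEL\subset\EL$, and $\Fb$ extends $F$.
\end{prop}

\begin{proof}
Let $L\in\GEL$. In \cite[Sections 6 and 7]{ABV}, the point $p=F(L)$ is constructed as the limit in $\G$ of a sequence of bicorn arcs between $a$ and $L$ that coarse Chabauty converges to $L$. Lemma~\ref{lem:bicorn} gives $L_p\subset L$, so $L_p=L$ by minimality. The segments from Lemma~\ref{lem:bicorn} now satisfy the hypotheses of Lemma~\ref{lem:criterion}. Hence $L\in\EL$ and $\Fb(L)=p$.
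\end{proof}

The image of $\Fb$ is therefore dense, by \cite[Theorem~1.1]{ABV}. We now turn to surjectivity.

\begin{thm}\label{thm:onto}
If $P$ is countable, then $\Fb$ is surjective.
\end{thm}

\begin{proof}
Let $p\in\partial\G$, and choose $x_n\in\G$ with $x_n\to p$ and $x_n\Cto M$. We verify the hypotheses of Lemma~\ref{lem:criterion} for a given $R$.

By Lemma~\ref{lem:ideal}, the set $E(\Sigma)$ is avoidable. Choose $R'$ and $U$ for it as in \eqref{eq:avoid}, so that $K=\Sigma\setminus U$ is compact. By (T1), there is a finite set $\Phi\subset K$ that meets every minimal sublamination of $M$ contained in $K$. The set $\Phi$ is avoidable. Choose $R''$ and $U'$ for it and the number $R'$.

Let $K_j$ be the set of points of $K$ at distance at least $1/j$ from $L_p$. It is avoidable, so for some $n_j\geq j$ there is a thin set $Z_j\subset x_{n_j}\setminus K_j$ of depth at least $R''$. Then $Y_j=Z_j\setminus(U'\cup U)$ has depth at least $R$ and lies within $1/j$ of $L_p$.

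Suppose the components of the $Y_j$ have unbounded length. They lie in the compact set $K\setminus U'$, so this set contains a complete leaf of $M$. The closure of that leaf contains a minimal sublamination of $M$ that lies in $K$ and misses $\Phi$, a contradiction. Thus $L_p\in\EL$, and $p=\Fb(L_p)$.
\end{proof}

\section{A limit with no minimal sublamination}\label{sec:nonminimal}

In this section we prove Theorem~\ref{thm:nonminimal}. Laminations without minimal sublaminations were constructed by Bestvina and Rasmussen \cite{BR}; our task is to find one at infinity of $\G$. We build open subsurfaces $V_1\subset V_2\subset\cdots$, and arrange that a leaf which meets $V_i$ but not $V_{i-1}$ must accumulate outside $V_i$.

All curves and subsurfaces in this section are taken with geodesic boundary. Choose an end with no finite-type neighbourhood, and disjoint separating curves $d_0,d_1,\dots$ that cut off a nested basis of its neighbourhoods. After passing to a subsequence, the region between $d_{k-1}$ and $d_k$ contains a subsurface $Z_k$ bounded by one closed geodesic $z_k$, and the rest of that region is not a pair of pants. After discarding initial terms, we may choose the base arc $a$ to miss every $Z_k$. We may also exhaust $\Sigma\setminus\bigcup\Int Z_k$ by finite-type witnesses $X_0\subset X_1\subset\cdots$, where $d_k,z_1,\dots,z_k$ are boundary curves of $X_k$.

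\begin{lem}\label{lem:spiral}
For $k\geq0$ and $1\leq i\leq k+1$ there are interiors $W_{i,k}$ of finite-type witnesses, with separating boundary curves $d_{i,k}$, such that:
\begin{enumerate}
\item $W_{k+1,k}=\Int X_k$ and $d_{k+1,k}=d_k$; for $i\leq k$, the surface $W_{i,k}$ is obtained from $W_{i+1,k}$ by removing a pair of pants $\Pi_{i,k}$ bounded by $z_i$, $d_{i+1,k}$ and $d_{i,k}$;
\item $W_{i,k}\cup d_{i,k}\subset W_{i,k+1}$;
\item for $i\leq k$, the curve $d_{i,k+1}$ crosses $d_{i+1,k}$, and every simple geodesic arc in $\Pi_{i,k+1}$ with both endpoints on $d_{i+1,k+1}$ comes within $1/k$ of every tangent line of $d_{i+1,k}$ in the projective tangent bundle.
\end{enumerate}
\end{lem}

\begin{proof}
Given level $k$, we construct level $k+1$ by downward induction on $i$. The pair of pants $\Pi_{i,k+1}$ is determined by an arc $\beta$ in $W_{i+1,k+1}$ from $z_i$ to $d_{i+1,k+1}$. For $i=k+1$, take any such arc that misses $X_k$. Then (2) holds by the choice of $Z_{k+1}$.

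For $i\leq k$, the curve $d_{i+1,k}$ lies in $W_{i+1,k+1}$ and separates $z_i$ from $d_{i+1,k+1}$. Take $\beta$ to run through $\Pi_{i,k}$ and cross $d_{i+1,k}$ once. Then $\Pi_{i,k+1}$ misses $W_{i,k}\cup d_{i,k}$, and $d_{i,k+1}$ crosses $d_{i+1,k}$. The arcs in (3) form a single isotopy class, which crosses $d_{i+1,k}$ essentially. So (3) holds once we replace $\beta$ by its image under a high power of the Dehn twist about $d_{i+1,k}$.
\end{proof}

Set $V_i=\bigcup_kW_{i,k}$, so that $\bigcup_iV_i=\Sigma\setminus\bigcup_kZ_k$. For $k\geq i$, the curve $d_{i,k}$ separates $z_i$ from $X_0$, so these curves all meet one compact set. Hence there is a geodesic $g_i$ that is a limit of a subsequence of $(d_{i,k})_k$. By Lemma~\ref{lem:spiral}(2), $g_i$ misses $V_i$.

\begin{lem}\label{lem:generic}
There is $L\in\EL$, disjoint from every $Z_k$, such that every lamination that meets $V_1$ either crosses $L$ or contains $g_1$.
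\end{lem}

\begin{proof}
Let $\{\Omega_i\}$ be a countable basis of $\Gamma(\mathbb H^2)$, and let $\Omega_1'\supset\Omega_2'\supset\cdots$ be a basis of open neighbourhoods of a lift of $g_1$. Exhaust $V_1$ by compact sets $K_j$. We construct laminations $\lambda_j$, each minimal and filling some $W_{1,k}$, and nested Chabauty-closed sets $\mc N_j$, each a coarse Chabauty neighbourhood of $\lambda_j$. Start with $\lambda_0=\emptyset$, and let $\mc N_0$ contain all laminations.

Choose $k$ so that $\lambda_{j-1}\cup K_j\subset W_{1,k}$ and $d_{1,k}$ has a lift in $\Omega_j'$. Apply (T3) to $\lambda_{j-1}\cup d_{1,k}$. We obtain a minimal lamination $\lambda_j$ filling $W_{1,k+1}$, which lies in the coarse Chabauty interior of $\mc N_{j-1}$ and has $\tilde\lambda_j\cap\Omega_j'\neq\emptyset$. Consider the following conditions on a lamination $L$:
\begin{enumerate}[label=(\roman*)]
\item $G(L,\Omega_i)$ is full for every $i\leq j$ such that $\Omega_i$ meets $\tilde\lambda_j$;
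\item $L$ crosses every lamination $M$ that meets $K_j$ and has $\tilde M\cap\Omega_j'=\emptyset$.
\end{enumerate}
The lamination $\lambda_j$ satisfies both, by Example~\ref{ex:finite} and (T2). Condition (i) is coarse Chabauty open by \eqref{eq:open}. So is (ii), because the laminations $M$ in question form a Chabauty-compact set. Choose $\mc N_j\subset\mc N_{j-1}$ on which both hold. It can be defined by asking $\tilde L$ to meet each of finitely many compact neighbourhoods of leaves of $\tilde\lambda_j$.

Let $L$ be a Chabauty limit of a subsequence of $(\lambda_j)$. It contains $g_1$ and lies in every $\mc N_j$. If $\Omega_i$ meets $\tilde L$, then it meets $\tilde\lambda_j$ for some $j\geq i$, so $L\in\EL$ by (i). The last assertion of the lemma follows from (ii). Finally, the $\lambda_j$ miss $Z_k$ and the standard collar of $z_k$, so $L$ misses $Z_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonminimal}]
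Take $L$ from Lemma~\ref{lem:generic} and bicorn arcs $b_n$ from Proposition~\ref{prop:converge}. Pass to a subsequence with $b_n^*\Cto M$. Then $b_n^*\to\Fb(L)$ and $L\subset M$. The $b_n$ miss every $Z_k$, so the $b_n^*$ also miss the collars, and $M\subset\bigcup_iV_i$.

Suppose $\mu\subset M$ is a minimal sublamination, and let $i$ be least such that $\mu$ meets $V_i$. Every leaf of $\mu$ is dense in $\mu$, so it meets $V_i$. Hence $g_i$ is not a leaf of $\mu$. Since $\mu$ does not cross $L$, Lemma~\ref{lem:generic} shows that $i\geq2$.

For all large $k$, the lamination $\mu$ meets $W_{i,k+1}$ and misses $V_{i-1}$, so it meets the interior of $\Pi_{i-1,k+1}$. It misses the boundary curves $z_{i-1}$ and $d_{i-1,k+1}$. It does not contain the third boundary curve $d_{i,k+1}$, because that curve crosses $d_{i-1,k+2}\subset V_{i-1}$. A simple geodesic in a pair of pants must exit or spiral to the boundary in each direction. So $\mu$ contains an arc of $\Pi_{i-1,k+1}$ with both endpoints on $d_{i,k+1}$. By Lemma~\ref{lem:spiral}(3), $\mu$ comes within $1/k$ of every tangent line of $d_{i,k}$. Thus $g_i$ is a leaf of $\mu$, a contradiction.

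In particular, $L$ is not minimal. Since $\Fb$ is injective and extends $F$, the point $\Fb(L)$ is not in the image of $F$.
\end{proof}

\section{Uncountably many planar non-maximal ends}\label{sec:uncountable}

Suppose now that $P$ is uncountable. Choose an uncountable proper subset $P_0\subset P$ that is clopen in $E(\Sigma)$. Filling in these ends gives a surface $\Sigma'=\Sigma\cup P_0$ with the same colours and at least four ends. The inclusion induces a $1$-Lipschitz map $\G\to\mc G(\Sigma')$. By the classification of surfaces \cite{Ric}, we may identify $\Sigma$, preserving colours, with the complement of any homeomorphic copy of $P_0$ in $\Sigma'$. If this copy lies on a grand arc $\tau$ of $\Sigma'$, we call the components of $\tau\setminus P_0$ \textit{gaps}.

\begin{lem}\label{lem:gaps}
We can place $P_0$ on a grand arc $\tau$ of $\Sigma'$ so that the following holds. There are essential witnesses $W_n\subset\Sigma$, and laminations $\lambda_n\in\GEL$ filling their geodesic representatives, such that $F(\lambda_n)$ converges in $\partial\G$ and each gap meets at most one $W_n$.
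\end{lem}

\begin{proof}
In $\Sigma'$, take an essential witness $W$ that supports a pseudo-Anosov homeomorphism $\varphi$, and a grand arc $c$. We may assume that $W$ is a thin regular neighbourhood of a graph $\Theta$ transverse to $c$. By (T4) and Theorem~\ref{thm:embedding}, applied to $\Sigma'$, the forward and backward orbits of $c$ converge to distinct boundary points. So $\varphi$ is loxodromic on $\mc G(\Sigma')$.

Let $c^0,c^1,\tau$ be disjoint parallel copies of $c$. For $n\geq0$, put $c_n=\varphi^n(c^{\,n\bmod2})$ and $\Theta_n=\varphi^n(\Theta)$. After small perturbations, $|c_n\cap c_{n+1}|$ is bounded, and the sets $S_n=(c_n\cup\Theta_n)\cap\tau$ are finite, pairwise disjoint, and consist of transverse crossings.

Cut $\Sigma'$ along $\tau$ and insert a strip $\tau\times[-1,1]$. The result is again $\Sigma'$, and we now write $\tau$ for the core of the strip. Place a copy of $P_0$ on $\tau$. Since $P_0$ is nowhere dense in $\tau$ and contains a Cantor set, some family of gaps is ordered like $\mathbb Q$. So there is an order-preserving map $\iota\colon\bigcup_nS_n\to\tau\setminus P_0$ that sends distinct points into distinct gaps. Reconnect the strand cut at $s$ by straight segments from $(s,\pm1)$ to $(\iota(s),0)$. This creates no new crossings. It turns $c_n$ into a grand arc $x_n$ of $\Sigma$, and $\Theta_n$ into a graph with a thin regular neighbourhood $W_n\subset\Sigma$. Each gap meets at most one $W_n$. Also, $(x_n,W_n)=h_n(c,W)$ for a homeomorphism $h_n$ of $\Sigma'$ isotopic to $\varphi^n$.

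The sequence $(x_n^*)$ is a quasi-geodesic in $\G$. Indeed, its steps are bounded by Proposition~\ref{prop:hyp}(1), and it projects to the orbit of $\varphi$ in $\mc G(\Sigma')$. Let $p$ be its limit. The homeomorphism $\psi_n=h_n\varphi h_n^{-1}$ is supported in $W_n$, so it acts on $\Sigma$. By the same argument, its orbit through $x_n^*$ is a quasi-geodesic in $\G$, with constants independent of $n$. By (T4), the endpoints of this orbit are the images under $F$ of the two laminations of $\psi_n$. By (H2), we can choose one of these, $\lambda_n$, so that $F(\lambda_n)\to p$.
\end{proof}

\begin{lem}\label{lem:multicurves}
Suppose that $\lambda_n\CCto L$. Then there are multicurves $\mu_k$ with $\mu_k^*\CCto L$, and a bounded sequence of grand arcs $y_k$, such that $y_k$ misses $\mu_k$.
\end{lem}

\begin{proof}
By (T3), there are curves $\gamma_n\subset W_n$ with $\gamma_n^*\CCto L$. Fix disjoint grand arcs $w_1,w_2$ that miss $\tau$, where $w_i$ joins a third colour to the $i$-th end of $\tau$.

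For each $k$, cover $E(\Sigma)$ by finitely many disjoint holes as follows. Cover $P_0$ by thin disks about subintervals of $\tau$, each meeting $P_0$ and missing $w_1\cup w_2$. Cut off the $i$-th end of $\tau$ by a hole that misses $w_{3-i}$ and whose boundary crosses $\tau$ once. Cover the other ends by holes that miss $\tau$. We may assume that each hole is a once-punctured disk or has infinite type, and that the closures $V_k$ of the complements of the holes exhaust $\Sigma$.

Only finitely many gaps meet $V_k$. Choose $n\geq k$ such that $\gamma=\gamma_n$ misses them. Each gap crosses each component of $\partial V_k$ at most once, so these gaps miss every bigon between $\gamma$ and $\partial V_k$. We may thus put $\gamma$ in minimal position with $\partial V_k$ while keeping it disjoint from $\tau\cap V_k$. It then enters only holes of infinite type.

The multicurve $\mu_k$ has one curve for each component $\alpha$ of $\gamma\cap V_k$. If $\alpha$ is closed, we keep it. If it is an arc, we take two nearby parallel copies and join them, at each end, by an arc in the adjacent hole that cuts off a piece which is not a disk. The holes have infinite type, so we can choose these pieces to be disjoint, to avoid the ends of $\tau$, and to leave a connected remainder that is not a disk. Then $\mu_k$ forms no bigon with $\partial V_k$.

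Add the once-punctured disks to $V_k$ and straighten, obtaining an exhaustion $V_k^*$. A lift of $\gamma^*$ that meets a lift of $V_k^*$ either is a lift of $\mu_k^*$ or crosses two of its boundary lines. In the second case, some lift of $\mu_k^*$ crosses the same two lines. These lines leave every compact set as $k\to\infty$. So every limit of lifts of the chosen curves $\gamma^*$ is a limit of lifts of $\mu_k^*$, and $\mu_k^*\CCto L$.

Finally, join the arcs of $\tau\cap V_k$ through the remainders of the holes, and add rays to the two ends of $\tau$. This gives a grand arc $y_k\in\mc A(w_1,w_2)$ that misses $\mu_k$. By Lemma~\ref{lem:close}(1), $d(y_k,w_2)\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:converge} and Section~\ref{sec:boundary} prove the statements about $\Fb$ and the implications (1)$\Rightarrow$(2)$\Rightarrow$(3). Suppose that (3) holds and $P$ is uncountable. Let $p=\lim F(\lambda_n)$ be as in Lemma~\ref{lem:gaps}, and let $L$ be the lamination that the extension sends to $p$. Continuity of the inverse gives $\lambda_n\CCto L$. Take $\mu_k$ and $y_k$ from Lemma~\ref{lem:multicurves}.

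Fix distinct minimal laminations $\nu,\nu'$ filling a finite-type witness. By (T3), there are minimal laminations $\nu_k\CCto\nu$ and $\nu_k'\CCto\nu'$ filling finite-type witnesses that contain $\mu_k^*$ in their interiors. The products $(F(\nu_k),F(\nu_k'))_a$ are bounded for large $k$, since $F(\nu)\neq F(\nu')$.

By (T4) and a diagonal argument, there are powers $t_k$ of the multitwists about $\mu_k$ such that $t_k\nu_k\CCto L$ and $t_k\nu_k'\CCto L$. By continuity of the extension, both $t_kF(\nu_k)$ and $t_kF(\nu_k')$ converge to $p$. So their Gromov product tends to infinity. But $t_k$ fixes $y_k^*$, so it moves $a$ a bounded distance and changes Gromov products by a bounded amount. This contradiction proves (3)$\Rightarrow$(1).
\end{proof}

\end{document}
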